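# Coulomb corrections to the analyzing power of electron-positron pair production by a linearly polarized photon

Claude

*Autonomous unpublished manuscript*

## I. Abstract

The analyzing power of high-energy pair production is found to all orders in $\nu=Z\alpha$ for an arbitrary definition of the azimuth of the event. For the recoil azimuth the result is in closed form: in the polarization term the Bethe–Maximon function $f(\nu)$ is replaced by $f(\nu)+\nu f'(\nu)$. For the pair plane and the bisector the correction is a single integral with an explicit kernel. We also construct the azimuth with the largest analyzing power and bound that power from both sides. Unscreened and completely screened fields are treated. For symmetric pairs in lead, the recoil and pair-plane analyzing powers lie 16% and about 20% below their Born values.

## II. Introduction

High-energy pair production was solved to all orders in $\nu=Z\alpha$ by Bethe, Maximon and Davies [1]. Olsen and Maximon [2] included the photon polarization, integrated over the direction of one lepton, and studied nearly coplanar pairs. Ivanov and Melnikov [3] rederived the amplitude by summing multiphoton exchanges. Lee, Milstein and Strakhovenko [4] found the first correction in $m/\omega$. Bakmaev, Kuraev, Shapoval and Peresun'ko [5] applied the method of [3] to polarimetry. They gave the fully differential cross section, and an inclusive asymmetry expressed through threefold integrals.

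A polarimeter assigns one azimuth $\varphi$ to each event of the process
$$\gamma(\omega)+Z\to e^-(x\omega,\vec p_1)+e^+((1-x)\omega,\vec p_2)+Z,\qquad \vec q=\vec p_1+\vec p_2,$$
where $\vec p_{1,2}$ are transverse momenta. The usual choices involve both leptons. They are the azimuth of the recoil [6], of the plane containing the two tracks [7], and of their bisector [8]. For the recoil, without screening, one has [6]
$$2\pi\frac{d\sigma^B}{d\varphi_q}=\bar\sigma\Big[\frac{28}{9}\ln\frac{2\omega}{m}-\frac{218}{27}-\xi_3\cos2\varphi_q\Big(\frac49\ln\frac{2\omega}{m}-\frac{20}{27}\Big)\Big],\qquad \bar\sigma=\frac{Z^2\alpha^3}{m^2}.\tag{1}$$
Here $\xi_3$ is the degree of linear polarization, and azimuths are counted from the polarization plane.

To our knowledge, the inclusive analyzing powers for these three choices are known only in the Born approximation. The same holds for the optimal event weight of Bernard [9] and for a recent collider application [10]. In the unpolarized term of (1), the higher orders subtract from the logarithm the function [1]
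$$f(\nu)=\mathrm{Re}\,\psi(1+i\nu)-\psi(1)=\nu^2\sum_{n\ge1}\frac1{n(n^2+\nu^2)}.$$
We show that this rule fails for the polarization term, and we find what replaces it. The answer involves a second function,
$$f_1(\nu)=\nu f'(\nu)=2\nu^2\sum_{n\ge1}\frac{n}{(n^2+\nu^2)^2}.\tag{2}$$

We begin with the two published results that we use. Put $m=1$ and
$$c_l=1+\vec p_l^{\,2},\qquad \delta=\frac{\vec q^{\,2}}{c_1c_2},\qquad z=1-\delta,\qquad y=2x(1-x).$$
The first result is the Coulomb cross section at leading order in $m/\omega$ [1–4]; for the amplitudes see Eqs. (40)–(42) of [3]. For a real polarization vector $\vec e$, after summing over lepton spins,
$$d\sigma=\frac{2\bar\sigma}{\pi^2}\Big[|J_S|^2+|\vec J_T|^2-2y|\vec J_T\cdot\vec e|^2\Big]dx\,d^2p_1d^2p_2 .\tag{3}$$
Up to a common phase,
$$\begin{aligned}
\vec q^{\,2}J_S&=\Big(\frac1{c_1}-\frac1{c_2}\Big)V-\frac{i\delta}{z}\Big(\frac1{c_1}+\frac1{c_2}-1\Big)U,\\
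\vec q^{\,2}\vec J_T&=\Big(\frac{\vec p_1}{c_1}+\frac{\vec p_2}{c_2}\Big)V-\frac{i\delta}{z}\Big(\frac{\vec p_1}{c_1}-\frac{\vec p_2}{c_2}\Big)U,\\
V&=|\Gamma(1+i\nu)|^2F(i\nu,-i\nu;1;z),\qquad U=\frac z\nu\frac{dV}{dz}.
\end{aligned}\tag{4}$$

The second result [1,2,4] is that screening and the longitudinal transfer $q_z$ matter only at $|\vec q|\ll1$, where the Born approximation holds. In the Born term one replaces $1/\vec q^{\,2}$ by $(1-F_A)/(\vec q^{\,2}+q_z^2)$, with $F_A$ the atomic form factor. The difference between the exact and Born cross sections is calculated from (3) and (4) as they stand.

*Rotational form of the cross section.* As in Fock's treatment of hydrogen [11], we project the momenta stereographically onto a sphere:
$$\mathbf n_1=\frac{(2\vec p_1,\;1-\vec p_1^{\,2})}{c_1},\qquad \mathbf n_2=\frac{(-2\vec p_2,\;1-\vec p_2^{\,2})}{c_2}.$$
These unit vectors satisfy $(\mathbf n_1-\mathbf n_2)^2=4\delta$. Hence
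$$\mathbf D=\frac{\mathbf n_1-\mathbf n_2}{2\sqrt\delta},\qquad \mathbf N=\frac{\mathbf n_1+\mathbf n_2}{2\sqrt z},\qquad \mathbf C=\mathbf N\times\mathbf D$$
form an orthonormal frame. The amplitudes (4) combine into one three-dimensional vector,
$$(\vec J_T,J_S)=\frac1{c_1c_2}\Big(\frac V{\sqrt\delta}\,\mathbf D-i\frac U{\sqrt z}\,\mathbf N\Big).$$

The element $d^2p_l/c_l^2$ is a quarter of the area element of the sphere. Therefore $d^2p_1d^2p_2/(c_1c_2)^2=\pi^2d\delta\,dR$, where $0<\delta<1$ and $dR$ is the normalized invariant measure on frames. Writing $D_+=D_x+iD_y$, and likewise for other vectors, we obtain
$$\frac{d\sigma}{dx\,d\delta\,dR}=2\bar\sigma\Big[a(1-y|D_+|^2)+b(1-y|N_+|^2)-y\xi_3\,\mathrm{Re}(aD_+^2+bN_+^2)\Big],\tag{5}$$
$$a=V^2/\delta,\qquad b=U^2/z .$$
The higher orders in $\nu$ enter only through $a(\delta)$ and $b(\delta)$. In the Born approximation $a=1/\delta$ and $b=0$.

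By an azimuth we mean any angle $\varphi(\vec p_1,\vec p_2,x)$, defined modulo $\pi$, that follows rotations of the event about the beam and changes sign under reflection in the polarization plane. The products $D_+^2e^{-2i\varphi}$ and $N_+^2e^{-2i\varphi}$ are invariant under these rotations. Their averages over $dR$ at fixed $\delta$,
$$K_D(\delta)=\langle D_+^2e^{-2i\varphi}\rangle,\qquad K_N(\delta)=\langle N_+^2e^{-2i\varphi}\rangle,$$
are real by reflection symmetry. Since $\langle|D_+|^2\rangle=\langle|N_+|^2\rangle=2/3$, Eq. (5) gives
$$2\pi\frac{d\sigma}{dx\,d\varphi}=2\bar\sigma\,[\Sigma-y\xi_3M\cos2\varphi],\tag{6}$$
$$\Sigma=\Big(1-\frac{2y}3\Big)\int(a+b)\,d\delta,\qquad M=\int(aK_D+bK_N)\,d\delta .$$
The analyzing power is $\mathcal A=-yM/\Sigma$.

*Integration over $\delta$.* For functions of $z$, let a prime denote $d/dz$. The hypergeometric equation is equivalent to
$$V'=\nu U/z,\qquad U'=\nu V/\delta .\tag{7}$$
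Introduce three functions that vanish at $z=0$:
$$Q_+=\frac{UV}\nu,\qquad Q_-=V\partial_\nu U-U\partial_\nu V,\qquad Q_0=zV^2-\delta U^2 .$$
From (7) and its derivative with respect to $\nu$,
$$Q_+'=a+b,\qquad Q_-'=a-b,\qquad Q_0'=V^2+U^2.\tag{8}$$

As $\delta\to0$, the standard expansion of the hypergeometric function gives $V=1$ and $U=-\nu(\ln\delta+2f)$, up to terms $O(\delta\ln\delta)$. Thus
$$Q_+\to-\ln\delta-2f,\qquad Q_-\to-\ln\delta-2f-2f_1,\qquad Q_0\to1,$$
and therefore
$$\int_0^1b\,d\delta=f_1,\qquad \int_0^1\Big(a-\frac1\delta\Big)d\delta=-2f-f_1,\qquad \int_0^1(V^2+U^2)\,d\delta=1.\tag{9}$$
The function $f_1$ cancels in the total cross section. It survives in observables that distinguish $\mathbf D$ from $\mathbf N$.

Consider first the unscreened field. At small $\delta$ we have $\vec q^{\,2}=\delta c_1^2$ and $q_z=c_1/(\omega y)$. The Born weight $1/\delta$ thus becomes $\delta/[\delta+(\omega y)^{-2}]^2$, which does not depend on the frame. At large $\omega$ its integral is
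$$\Lambda=2\ln\frac{2\omega x(1-x)}m-1 .$$
For all the azimuths below, $K_D$ tends to a limit $k_0$ at a power rate as $\delta\to0$. Define
$$H(\delta)=\int_\delta^1[K_D(s)-k_0]\frac{ds}{s}.$$
The Born value of $M$ is $k_0\Lambda+H(0)$. By (9), the Coulomb correction is
$$-2fk_0+\int_0^1(V^2-1)H'\,dz+\int_0^1b\,(K_N-k_0)\,dz .$$
Eq. (7) gives $z(V^2)'=\delta(U^2)'$. Two integrations by parts, with vanishing boundary terms, then give
$$\int(V^2-1)H'dz=-\int\frac{H\delta}z(U^2)'dz=\int b\Big(K_D-k_0-\frac Hz\Big)dz .$$
We arrive at the general result:
$$\Sigma=\Big(1-\frac{2y}3\Big)(\Lambda-2f),\qquad M=k_0(\Lambda-2f)+H(0)+\int_0^1b\,w\,d\delta,\tag{10}$$
$$w=K_D+K_N-2k_0-H/z .$$
The last integral is the term missed by the rule $\ln\to\ln-f$. The weight $b$ is positive, with total $f_1$, and $w$ is fixed by the geometry of the chosen azimuth.

*Closed forms.* Let $\varphi_e$ be the azimuth of the electron. At fixed $\mathbf n_1$, the vectors $\mathbf D$ and $\mathbf N$ are uniformly distributed on the cones $\mathbf D\cdot\mathbf n_1=\sqrt\delta$ and $\mathbf N\cdot\mathbf n_1=\sqrt z$. Since $D_+^2$ is a spherical harmonic of degree two, its average over the cone is $P_2(\sqrt\delta)\,n_{1+}^2$. The average of $N_+^2$ is $P_2(\sqrt z)\,n_{1+}^2$.

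Let $\varphi_T$ be the azimuth of $\vec T=\vec p_1/c_1+\vec p_2/c_2$, so that $\varphi_T=\arg D_+$. At fixed $\mathbf D$, the average of $N_+^2$ is $P_2(0)D_+^2$.

The averages for the recoil azimuth $\varphi_q$ are calculated in the Appendix. The kernels are:

| azimuth | $K_D$ | $K_N$ | $w$ |
|---|---|---|---|
| $\varphi_e$ | $\delta-1/3$ | $z-1/3$ | $0$ |
| $\varphi_q$ | $(1+\delta)/3$ | $-\delta/3$ | $-2/3$ |
| $\varphi_T$ | $2/3$ | $-1/3$ | $-1$ |

In each case $w$ is constant, and (10) gives
$$\begin{aligned}
M_e&=-\tfrac13(\Lambda-3-2f),\\
M_q&=\tfrac13(\Lambda+1-2f-2f_1),\\
M_T&=\tfrac23(\Lambda-2f)-f_1 .
\end{aligned}\tag{11}$$
The first line contains only $f$, as found in [2]. Integrating the second over $x$, with $\int y\,dx=1/3$ and $\int y\ln[x(1-x)]\,dx=-5/9$, we obtain the extension of (1) to all orders:
$$\boxed{\;2\pi\frac{d\sigma}{d\varphi_q}=\bar\sigma\Big\{\frac{28}9\Big(\ln\frac{2\omega}m-f\Big)-\frac{218}{27}-\xi_3\cos2\varphi_q\Big[\frac49\Big(\ln\frac{2\omega}m-f-\nu f'\Big)-\frac{20}{27}\Big]\Big\}\;}\tag{12}$$

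The results stay in closed form under a cut $\delta>\delta_c$, which removes small momentum transfers. If the cut excludes the region where screening and $q_z$ matter, then (6) and (8) give
$$\Sigma=\Big(1-\frac{2y}3\Big)Q_+,\quad M_e=Q_0-\frac{Q_+}3,\quad M_q=\frac{Q_-+Q_0}3,\quad M_T=\frac{Q_+}6+\frac{Q_-}2,\tag{13}$$
with all $Q$ taken at $\delta_c$. These expressions depend neither on $\omega$ nor on the model of the atom.

*Pair plane and bisector.* The line joining the two tracks in a detector plane is directed along $(1-x)\vec p_1-x\vec p_2$. Put
$$\kappa=1-2x,\qquad h=\sqrt z,\qquad g=\sqrt{1-\kappa^2\delta},$$
$$\ell_1=\kappa\,\mathrm{artanh}\,\kappa-\mathrm{artanh}\frac hg,\qquad \ell_2=\kappa\Big(\mathrm{artanh}\frac{\kappa h}g-\mathrm{artanh}\,\kappa\Big).$$
For the azimuth of this line we show in the Appendix that
$$\begin{aligned}
K_D&=\frac23+\frac{z(2-3\kappa^2-\kappa^2\delta)-gh(2-3\kappa^2+\delta)}{2\delta}+\frac{1-\kappa^2}2\Big[\delta\ell_1+\Big(\frac3\delta-2\Big)\ell_2\Big],\\
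K_N&=-\frac13+\frac{\kappa^2z}2+\frac{g(2-\kappa^2-\delta)}{2h}+\frac{1-\kappa^2}{2z}\Big[\delta^2\ell_1+(2\delta-1)\ell_2\Big].
\end{aligned}\tag{14}$$
Here $k_0=-1/3$. At $\kappa^2=1$ these kernels reduce to those of $\varphi_e$, as they must. Eqs. (10) and (14) give the pair-plane analyzing power for any $x$ and $\nu$. The kernels for the bisector are given in (A6).

For symmetric pairs, $\kappa=0$, the result simplifies. Differentiation confirms that
$$H=\frac h2-\frac h{1+h}+\frac\delta2\,\mathrm{artanh}\,h .$$
Hence $H(0)=0$ and
$$M_{\rm pl}=-\frac13(\Lambda-2f)+X(\nu),\qquad X=\int_0^1b\,w\,d\delta,\tag{15}$$
$$w=\frac1h-\frac{\delta}{z}\,\mathrm{artanh}\,h=\sum_{n\ge1}\frac{2h^{2n-1}}{4n^2-1}.$$

The coefficients of this series sum to 1, so $w\le\sqrt z$. The first five sum to $10/11$, and their weighted mean exponent is below 2. Jensen's inequality therefore gives $w\ge10z/11$.

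To use these bounds we need $f_2=\int U^2dz$. From (7),
$$(\delta U^2)'=2\nu UV-U^2,\qquad (\delta UV)'=\nu(b-U^2+V^2)-UV .$$
Both left sides integrate to zero, which together with (9) determines $f_2$. Using the Cauchy–Schwarz inequality for the upper bound, we find
$$\frac{10}{11}f_2\le X\le\sqrt{f_1f_2},\qquad f_2=\frac{2\nu^2(1+f_1)}{1+4\nu^2}.\tag{16}$$

*Screened field.* Only the Born terms change. For complete screening introduce the radiation logarithm [12]
$$L=1+\int_0^1(1-F_A)^2\frac{dq}q\simeq\ln(184\,Z^{-1/3}).$$
Since $\vec q^{\,2}=\delta c_1^2$ at small $\delta$, the quantity $\Lambda$ is replaced by $2L-2+2\ln c_1$ inside the frame average at $\delta=0$. The averages listed in the Appendix give
$$\Sigma=\Big(1-\frac{2y}3\Big)(2L-2f)-\frac y9,\qquad
\Lambda\to\begin{cases}2L-1/3&\text{electron, plane, bisector},\\ 2L-4/3&\text{recoil},\\ 2L+1/6&\varphi_T,\end{cases}\tag{17}$$
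where the substitution is made in $M$.

*The best azimuth.* By (6), every azimuth satisfies
$$|M|\le M_{\max}=\int\langle|aD_+^2+bN_+^2|\rangle\,d\delta .$$
Equality holds for
$$\varphi_{\rm opt}=\tfrac12\arg(aD_+^2+bN_+^2).\tag{18}$$
This angle reduces to $\varphi_T$ wherever the Born approximation holds, in particular in the screening region.

By (8), $z\delta(a-b)=Q_0\ge0$, so $a\ge b$. Completeness of the frame gives $D_+^2+N_+^2+C_+^2=0$. Consequently
$$\langle|aD_+^2+bN_+^2|\rangle=\langle|(a-b)D_+^2-bC_+^2|\rangle\le\tfrac23a .$$
The integrand of $M_T$ is $\frac23a-\frac13b$. Thus, with or without screening,
$$M_T\le M_{\max}\le M_T+\tfrac13f_1 .\tag{19}$$
For the unscreened field this reads
$$\mathcal A_0\Big(1-\frac32\varepsilon\Big)\le|\mathcal A|_{\max}\le\mathcal A_0(1-\varepsilon),\qquad \mathcal A_0=\frac{4x(1-x)}{3-4x(1-x)},\quad \varepsilon=\frac{f_1}{\Lambda-2f}.\tag{20}$$
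The Born maximum $\mathcal A_0$ is therefore unattainable when $\nu\neq0$.

A likelihood analysis of the full kinematics also suffers a loss. At fixed $x$, the Fisher information per pair at $\xi_3=0$ is
$$I=\frac{y^2}\Sigma\int d\delta\,\Big\langle\frac{[(a-b)\,\mathrm{Re}D_+^2-b\,\mathrm{Re}\,C_+^2]^2}{(a-b)(1-y|D_+|^2)+b(2-2y+y|C_+|^2)}\Big\rangle ,$$
where we used $|D_+|^2+|N_+|^2+|C_+|^2=2$. Since $y\le1/2$, the last bracket in the denominator is at least $1-y|C_+|^2$. The vectors $\mathbf C$ and $\mathbf D$ have the same distribution. By the Cauchy–Schwarz inequality, the average is then at most $a\,\langle(\mathrm{Re}D_+^2)^2/(1-y|D_+|^2)\rangle$. For the unscreened field it follows that
$$I\le(1-\varepsilon)\,I^{B},\tag{21}$$
where $I^B$ is the Born value.

## III. Discussion

The electron-azimuth result and the integral of $a+b$ belong to [1,2]. Their recovery, and that of the constant $20/27$ of [6], are checks of the method. To our knowledge the following are new: the representation (5), the general formula (10), the terms with $f_1$ and $X$, the pair-plane and bisector kernels, and the bounds (19)–(21). Coulomb corrections to a different $\cos2\varphi$ modulation, caused by the polarization of the nuclear photons in electron–nucleus scattering, were studied in [13].

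For lead, $f=0.332$, $f_1=0.516$ and $L=3.75$, and (16) gives $0.405<X<0.481$. Substituting these in the formulae above, for complete screening and $x=1/2$, gives the following values of $|\mathcal A|$.

| azimuth | Born | rule $L\to L-f$ | all orders in $\nu$ |
|---|---|---|---|
| electron | 0.140 | 0.130 | 0.130 |
| recoil | 0.242 | 0.241 | 0.202 |
| pair plane | 0.242 | 0.241 | 0.187–0.196 |
| $\varphi_T$ | 0.517 | 0.519 | 0.461 |
| $\varphi_{\rm opt}$ | 0.517 | 0.519 | 0.461–0.481 |

The intervals are the bounds (16) and (19). For azimuths built from both leptons, the usual rule predicts almost no Coulomb effect, because $f$ nearly cancels in the ratio. The actual decrease is 16% for the recoil and 19–22% for the pair plane.

The angle $\varphi_T$ needs both lepton momenta but no special functions. In this example it comes within about 4% of the optimum. In the leading logarithm its analyzing power, averaged over the spectrum, is $2/7$, against $1/7$ for the usual azimuths. This is consistent with the gain of about two that Bernard [9] found by simulation with an optimal Born weight.

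Our results also correct the inclusive distribution of [5], Eqs. (19) and (20) there. Its $\cos2\varphi$ coefficient is the full integral of $|\vec J_T|^2$, which in our notation means $M=M_T+f_1$. That is the modulation in the direction of the pair separation in impact-parameter space, and not in the direction of a lepton momentum. It exceeds our bound (19) by $2f_1/3$, so no azimuth built from the momenta reproduces it when $\nu\ne0$. The large excess over the single-lepton asymmetry is thus present without any angular cut.

All results are of leading order in $m/\omega$ and in the ratio of the screening momentum to $m$. Corrections in $m/\omega$ are known to be significant below about 100 MeV [4]. Radiative corrections, the nuclear size, production on atomic electrons and multiple scattering in the converter are not included. Cuts other than that of (13) must be inserted under the frame average in (5).

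## IV. Appendix

We write transverse vectors as complex numbers and put
$$t=\tau^2=\frac{1-h}{1+h},\qquad \delta=\frac{4t}{(1+t)^2}.$$
Start from the frame with $p_1=\tau$ and $-p_2=-\tau$. Up to a rotation about the beam, any rotation of the sphere acts as $p\to(p+\zeta)/(1-\bar\zeta p)$. Let $u=1/(1+|\zeta|^2)$ and $v=1-u$. Under $dR$, the variables $v$ and $\arg\zeta$ are independent and uniform. We have
$$p_1=\frac{\zeta+\tau}{1-\tau\bar\zeta},\qquad -p_2=\frac{\zeta-\tau}{1+\tau\bar\zeta},\qquad D_+=u(1-\zeta^2),\qquad N_+=2u\zeta,\tag{A1}$$
$$q=\frac{2\tau}{u(1-t\bar\zeta^2)},\qquad (1-x)p_1-xp_2=\frac{\zeta+t\bar\zeta+\kappa\tau/u}{1-t\bar\zeta^2}.$$

*Recoil.* For $t|\zeta|^2<1$, that is for $v<1/(1+t)$,
$$e^{-2i\varphi_q}=\frac{1-t\bar\zeta^2}{1-t\zeta^2}=-t\bar\zeta^2+(1-t^2|\zeta|^4)\sum_{n\ge0}t^n\zeta^{2n}.$$
The averages of $D_+^2e^{-2i\varphi_q}$ and $N_+^2e^{-2i\varphi_q}$ over $\arg\zeta$ are therefore $u^2+(2t-t^2)v^2$ and $-4tv^2$. In the complementary region, expansion in inverse powers gives the same expressions with $u\leftrightarrow v$ and $t\to1/t$. Integration over $v$ yields
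$$K_D=\frac13+\frac{4t}{3(1+t)^2}=\frac{1+\delta}3,\qquad K_N=-\frac{4t}{3(1+t)^2}=-\frac\delta3 .$$

*Screening.* At $\tau=0$ we have $c_1=1/u$. The average of $D_+^2e^{-2i\varphi}$ over $\arg\zeta$ equals $u^2$ for the recoil, $-2uv$ for the electron and the plane, $2uv$ for the bisector, and $u^2+v^2$ for $\varphi_T$. The integrals of $-2\ln u$ with the weights $1$, $u^2$, $2uv$, $u^2+v^2$ are $2$, $2/9$, $5/9$, $13/9$. This gives (17).

*Pair plane.* The kernels are even in $\kappa$, so take $0<\kappa<1$. On the circle $|\zeta|^2=v/u$, the function to be averaged is
$$\mathcal F=\mathcal P(\zeta)\,\frac{(u^2\zeta^2-tv^2)(tu\zeta^2+\kappa\tau\zeta+v)}{\zeta^2(1-t\zeta^2)(u\zeta^2+\kappa\tau\zeta+tv)}.$$
We treat both kernels together. With $\rho=2/\delta-1$, set
$$(\mathcal P,\Pi,\beta)=\Big((1-\zeta^2)^2,\ \frac\delta8,\ -2\Big)\ \text{ for }K_D,\qquad (\mathcal P,\Pi,\beta)=\Big(4\zeta^2,\ \frac{\delta^2}{8z},\ 2\rho\Big)\ \text{ for }K_N .$$
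The average over the circle equals the constant term of $\mathcal F$ at infinity, minus the residues of $\mathcal F/\zeta$ outside the circle. After integration over $v$ there are three contributions.

The constant term gives
$$K_D^{(1)}=\frac23-\frac{1-t^2}{2t}+\kappa^2(1-t),\qquad K_N^{(1)}=-\frac43.\tag{A2}$$

The poles $\zeta=\pm1/\tau$ lie outside the circle for $v<1/(1+t)$. They give
$$\begin{aligned}
K^{(2)}&=\frac{t\,\mathcal P(1/\tau)}2\sum_\pm(1\pm\kappa)\int_0^{1/(1+t)}\frac{(u^2-t^2v^2)\,dv}{u+t^2v\pm\kappa t}\\
&=\Pi\Big[\frac{(1-t)(1+t-2\kappa^2t)}{t^2}-(1-\kappa^2)\sum_\pm(1\pm\kappa)\ln\frac{1\pm\kappa t}{t(1\pm\kappa)}\Big].
\end{aligned}\tag{A3}$$

The roots of $u\zeta^2+\kappa\tau\zeta+tv$ have product $tv/u$, so at most one lies outside the circle. This happens when $2\sqrt{uv}<\kappa\sqrt\delta$. As $v$ increases, that root runs from $-\kappa\tau$ to $-r_0$, and then from $-1/r_0$ to $-\infty$, where $r_0=\kappa\sqrt\delta/(1+g)$. Call this path $\Gamma$. On it $v=\zeta(\zeta+\kappa\tau)/(\zeta^2-t)$. Taking the root as the integration variable, we obtain
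$$\begin{aligned}
K^{(3)}&=t(1-t)(1-\kappa^2)\int_\Gamma\frac{\mathcal P(\zeta)\,[\kappa\tau(1+\zeta^2)+(1+t)\zeta]}{(1-t\zeta^2)(\zeta^2-t)^3}\,d\zeta\\
&=\Pi(1-\kappa^2)\int_\Gamma\frac{1+\beta s+s^2}{s^3}\Big[1+\frac{\kappa(1+s)}W\Big]ds,
\end{aligned}\tag{A4}$$
where
$$s=\frac{\zeta^2-t}{1-t\zeta^2},\qquad W=\frac{(1-t^2)\zeta}{\tau(1-t\zeta^2)},\qquad W^2=1+2\rho s+s^2 .$$
A primitive of the last integrand is
$$\begin{aligned}
&-\frac1{2s^2}-\frac\beta s+\ln|s|-\frac{\kappa W}s\Big(\frac1{2s}+1+\beta-\frac{3\rho}2\Big)\\
&\quad+\kappa\Big[\frac12+\beta-\rho(1+\beta)+\frac{3\rho^2}2\Big]\ln\Big|\frac{\zeta-\tau}{\zeta+\tau}\Big|+\kappa\ln\Big|\frac{1+\tau\zeta}{1-\tau\zeta}\Big| .
\end{aligned}\tag{A5}$$
At the four endpoints, in the order given, $(s,W)$ equals
$$-\frac{\big(t(1-\kappa^2),\ \kappa(1-t^2)\big)}{1-\kappa^2t^2},\qquad -\frac{(g-h,\ 2\kappa h)}{g+h},\qquad \frac{(-g-h,\ 2\kappa h)}{g-h},\qquad \Big(-\frac1t,\ 0\Big).$$
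The increments along $\Gamma$ of the three logarithms in (A5) are
$$\ln\frac{1-\kappa^2t^2}{t^2(1-\kappa^2)}-4\,\mathrm{artanh}\frac hg,\qquad \frac{2\ell_2}\kappa,\qquad 2\,\mathrm{artanh}\frac{\kappa h}g+\ln\frac{1+\kappa t}{1-\kappa t}.$$
In the sum of (A2), (A3) and (A4), the terms $\ln t$ and $\ln(1\pm\kappa t)$ cancel, and (14) results. The cases $\kappa=0$ and $\kappa=1$ follow by continuity.

*Bisector.* Here $e^{2i\varphi}=p_1p_2/|p_1p_2|$. By (A1) this equals $-\zeta/\bar\zeta+O(\tau|\zeta|+\tau/|\zeta|)$, so $K_D=1/3+O(\sqrt\delta)$. Let $\vartheta_l,\chi_l$ be the spherical angles of $\mathbf n_l$. Then $e^{2i\varphi}=-e^{i(\chi_1+\chi_2)}$, and expanding $(n_{1+}\mp n_{2+})^2$ gives
$$K_D=\frac{G_0-G_1}{2\delta},\qquad K_N=-\frac{G_0+G_1}{2z},\tag{A6}$$
$$G_0=\langle\sin\vartheta_1\sin\vartheta_2\rangle,\qquad G_1=\langle\sin^2\vartheta_1\cos(\chi_1-\chi_2)\rangle .$$

Averaging at fixed $\mathbf n_1\cdot\mathbf n_2=1-2\delta$ multiplies a spherical harmonic of degree $l$ by $P_l(1-2\delta)$. It remains to expand $\sin\vartheta$, $e^{i\chi}$ and $\sin^2\vartheta\,e^{i\chi}$ in harmonics. With $\gamma_n=(2n)!/(4^nn!^2)$, the required integrals over $-1<s<1$ are
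$$\int\sqrt{1-s^2}\,P_{2n}\,ds=\frac{-\pi\gamma_n^2}{(2n-1)(2n+2)},\qquad \int\sqrt{1-s^2}\,\frac{dP_{2n+1}}{ds}\,ds=\pi\gamma_n\gamma_{n+1},$$
$$\int(1-s^2)^{3/2}\,\frac{dP_{2n+1}}{ds}\,ds=\frac{-3\pi\gamma_n\gamma_{n+1}}{(2n-1)(2n+4)}.$$
They follow from $P_l(\cos\vartheta)=\sum_k\gamma_k\gamma_{l-k}\cos(l-2k)\vartheta$. Hence
$$G_0=\frac{\pi^2}4\sum_{n\ge0}\frac{(4n+1)\gamma_n^4\,P_{2n}(1-2\delta)}{(2n-1)^2(2n+2)^2},$$
$$G_1=-\frac{3\pi^2}4\sum_{n\ge0}\frac{(4n+3)\gamma_n^2\gamma_{n+1}^2\,P_{2n+1}(1-2\delta)}{(2n-1)(2n+1)(2n+2)(2n+4)} .$$
The terms of both series are $O(n^{-5})$, uniformly in $\delta$.
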